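\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dee}{\mathrm{d}}
\newcommand{\ob}{\bar{1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Qb}{\overline{Q}}

\begin{document}

\title[]{An elementary proof of the obstruction flat \\ rigidity of the ball in $\mathbb{C}^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Curry and Ebenfelt proved that a smooth deformation of the unit ball in $\mathbb{C}^2$ through strictly pseudoconvex domains with obstruction flat boundary is biholomorphically trivial. We give a short proof which needs no Burns--Epstein invariant, slice theorem or tractor calculus. In a suitable frame, obstruction flatness says that the Cartan tensor solves an equation $f''=af$, where the prime is the tangential Cauchy--Riemann operator. The classical third order equation for a product of two solutions then gives the required integral identity by integration by parts. The same computation gives the theorems of Curry and Ebenfelt on the order of vanishing of the obstruction and on CR $3$-manifolds with an infinitesimal symmetry.
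\end{abstract}
\subjclass[2020]{Primary 32V15, 32T15; Secondary 32W20}

\maketitle

\section{Introduction}

Let $\Omega\subset\CC^2$ be a smoothly bounded strictly pseudoconvex domain. Its complete K\"ahler--Einstein metric, constructed by Cheng and Yau \cite{CY}, has potential $-\log u$, where $u>0$ solves Fefferman's boundary value problem \cite{Fef}
\[
\det\begin{pmatrix} u & u_{\bar k}\\ u_{j} & u_{j\bar k}\end{pmatrix}=1 \ \text{ in }\Omega,
\qquad u=0\ \text{ on }\partial\Omega .
\]
The boundary expansion of $u$ in general contains logarithms \cite{LM}. Graham \cite{Gr1,Gr2} showed that they are all absent exactly when one local CR invariant of $\partial\Omega$, the \emph{obstruction density} $\cO$, is identically zero. The boundary is then called \emph{obstruction flat}. This happens if Cartan's umbilical tensor $Q$ vanishes, that is, if $\partial\Omega$ is locally spherical. Whether the converse holds for bounded domains is a strong form of Ramadanov's conjecture; see \cite[\S2]{CE1}, and \cite{GKLS} for the case of ellipsoids.

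The purpose of this note is to give a simple proof of the following theorem of Curry and Ebenfelt.

\begin{theorem}[{\cite[Theorem 1.1]{CE1}}]\label{thm:main}
Suppose that $\Omega_t\subset\CC^2$, $0\le t\le 1$, are smoothly bounded strictly pseudoconvex domains, depending smoothly on $t$, and that $\Omega_0$ is the unit ball $\BB$. If every $\partial\Omega_t$ is obstruction flat, then every $\Omega_t$ is biholomorphic to $\BB$.
\end{theorem}

The proof in \cite{CE1} shows that the Burns--Epstein invariant is constant along the family. It then appeals to the strict local minimality of this invariant at the sphere, which rests on the slice theorem of Ch\^eng and Lee \cite{CL90,CL95}. A slice theorem also underlies the later rigidity theorem for abstract CR structures in \cite{CE3}. The shortest earlier route that we know, and the work closest to ours, is \cite{CE2}. There Curry and Ebenfelt prove that on a compact obstruction flat hypersurface $M$
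\begin{equation}\label{eq:CE}
\int_M f^2|Q|^2=0
\end{equation}
whenever $f$ is the transverse component of a holomorphic vector field, and they apply this to the Euler field to obtain rigidity near the ball. Their proof of \eqref{eq:CE} uses the CR tractor connection and its curvature, and requires prolonging $f$ to a section of the complexified adjoint tractor bundle.

We also pass through \eqref{eq:CE}, but we obtain it directly from two Lie brackets. In a suitable frame $L,\bar L, T$, with a prime denoting $\bar L$, both $f$ and $Q$ solve the same equation $g''=ag$. The skew-symmetric operator $Pu=u'''-4au'-2a'u$ annihilates products of solutions, so $P(fQ)=0$. The new observation is that
\[
P(Lf)=-2\Qb f.
\]
Multiplying by $fQ$ and integrating gives \eqref{eq:CE}. The frame is set up in Section~\ref{sec:calculus} and the computation is carried out in Section~\ref{sec:identity}. A continuity argument in Section~\ref{sec:proof} then proves Theorem~\ref{thm:main}.

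The other two theorems in the introduction of \cite{CE1} follow with little extra work. They are treated in Section~\ref{sec:further}, which is not needed for Theorem~\ref{thm:main}. The first was originally proved using the exactness of the deformation complex of the sphere.

\begin{theorem}[{\cite[Theorem 1.2]{CE1}}]\label{thm:order}
Let $\psi_t:S^3\to\CC^2$, $0\le t<\epsilon$, be a smooth family of strictly pseudoconvex embeddings with $\psi_0$ the inclusion, and let $Q_t$ and $\cO_t$ be the invariants of the induced CR structures on $S^3$. If $\cO_t=O(t^k)$, then $Q_t=O(t^k)$.
\end{theorem}

The second was originally proved by tractor calculus, extending a theorem of Ebenfelt \cite{Eb} on transverse symmetries.

\begin{theorem}[{\cite[Theorem 1.3]{CE1}}]\label{thm:symmetry}
A compact connected strictly pseudoconvex CR $3$-manifold which is obstruction flat and has a nonzero infinitesimal CR automorphism is locally spherical.
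\end{theorem}

\section{Pseudohermitian calculus}\label{sec:calculus}

\subsection{The invariants $Q$ and $\cO$}
We recall the standard formulae \cite{We,Lee}. Let $M$ be a strictly pseudoconvex CR $3$-manifold, $\theta$ a positive contact form with Reeb field $T$, and $Z_1$ a local frame of $T^{1,0}$ of unit length for the Levi form. We call the coframe $(\theta,\theta^1,\theta^{\ob})$ dual to $(T,Z_1,Z_{\ob})$ \emph{unitary}. The purely imaginary Tanaka--Webster connection form $\omega$, the torsion $A_{11}=\overline{A_{\ob\ob}}$ and the scalar curvature $R$ satisfy
\begin{gather}
\dee\theta=i\theta^1\wedge\theta^{\ob},\qquad
\dee\theta^1=\theta^1\wedge\omega+A_{\ob\ob}\,\theta\wedge\theta^{\ob},\label{eq:structure}\\
\dee\omega=R\,\theta^1\wedge\theta^{\ob}+(\nabla_{\ob}A_{11})\,\theta^1\wedge\theta-(\nabla_1A_{\ob\ob})\,\theta^{\ob}\wedge\theta .\label{eq:curvature}
\end{gather}
A tensor component $\sigma$ with $p$ lower indices $1$ and $q$ lower indices $\ob$ is said to have \emph{charge} $m=p-q$. Its covariant derivative is $\dee\sigma-m\omega\sigma$. Put $a=iA_{\ob\ob}$, of charge $-2$.

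The Cartan tensor $Q=Q_{11}$, of charge $2$, and the obstruction density are given by
\begin{align}
\Qb&=-\tfrac16\nabla_{\ob}\nabla_{\ob}R+\tfrac12Ra-i\nabla_0a-\tfrac23\nabla_{\ob}\nabla_1a,\label{eq:Q}\\
3\cO&=\nabla_{\ob}\nabla_{\ob}Q-aQ.\label{eq:O}
\end{align}
Formula \eqref{eq:Q} is the conjugate of \cite[Lemma 2.2]{CL90}, up to an overall sign. Formula \eqref{eq:O} is the usual expression for $\cO$, which comes from Graham's theorem that the obstruction spans the scalar CR invariants of weight $3$; see \cite[\S2]{Gr2} and \cite[\S2]{Eb}. We use the normalizing constants of \cite[\S3]{CE1}. A change of unitary coframe multiplies $Q$ and $\cO$ by nowhere vanishing factors. By Cartan's theorem \cite{Car}, $M$ is locally spherical if and only if $Q\equiv0$.

\subsection{Hypersurfaces in $\CC^2$}\label{subsec:frame}
Now let $M\subset\CC^2$, with coordinates $(z,w)$. We use the volume normalization of Farris \cite{Fa} and Lee \cite{Lee}: there is exactly one unitary coframe for which
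\begin{equation}\label{eq:normalization}
\theta\wedge\theta^1=\dee z\wedge\dee w\quad\text{on }M.
\end{equation}
Indeed, in any unitary coframe $\dee z\wedge\dee w=\lambda\,\theta\wedge\theta^1$ with $\lambda$ nowhere zero. The other unitary coframes correspond bijectively to nowhere vanishing functions $\mu$, by $\hat\theta=|\mu|^2\theta$ and $\hat\theta^1\equiv\mu\theta^1\bmod\theta$, and we must take $\mu=\lambda|\lambda|^{-2/3}$. The normalized coframe is thus globally defined, and it depends smoothly on any parameters on which $M$ does. In this coframe we write
\[
L=Z_1,\qquad N=iT,\qquad g'=\bar Lg,\qquad \int g=\int_M g\,\theta\wedge\dee\theta .
\]
An expression such as $Lg'$ means $L(g')$. The CR functions are those with $g'=0$.

\begin{lemma}\label{lem:frame}
For every smooth function $g$ on $M$,
\begin{equation}\label{eq:brackets}
(Lg)'=Lg'+Ng,\qquad (Ng)'=Ng'+aLg+Rg',
\end{equation}
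and $\int g'=0$ if $M$ is compact. Moreover,
\begin{equation}\label{eq:invariants}
La=-R',\qquad 2\Qb=R''-2Na-3Ra,\qquad 3\cO=Q''-aQ .
\end{equation}
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:normalization} gives $\theta\wedge\theta^1\wedge\omega=0$. As $\omega$ is imaginary, it follows that $\omega=-ir\theta$ with $r$ real. Comparing $\dee\omega=r\,\theta^1\wedge\theta^{\ob}-i\,\dee r\wedge\theta$ with \eqref{eq:curvature}, we find $r=R$ and $La=-R'$. The equations \eqref{eq:structure} now give $[\bar L,L]=N$ and $[\bar L,N]=aL+R\bar L$, which is \eqref{eq:brackets}. On components of any charge $\nabla_1=L$ and $\nabla_{\ob}=\bar L$, while $i\nabla_0a=Na+2Ra$. Substituting in \eqref{eq:Q} and \eqref{eq:O} gives the rest of \eqref{eq:invariants}. Finally, $g'\,\theta\wedge\dee\theta=i\,\dee(g\,\dee z\wedge\dee w)$ is exact.
\end{proof}

\section{The integral identity}\label{sec:identity}

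Let $M\subset\CC^2$ be a compact strictly pseudoconvex hypersurface, and set
\[
\cS=\{f\in C^\infty(M,\CC): f''=af\}.
\]
By \eqref{eq:invariants}, \emph{$M$ is obstruction flat if and only if $Q\in\cS$}. Other elements of $\cS$ are easy to find (cf.\ \cite[\S3]{CE2}). If $g'=0$, then \eqref{eq:brackets} gives $(Lg)'=Ng$ and $(Lg)''=aLg$. Taking $g=z$ and $g=w$, we see that
\begin{equation}\label{eq:solutions}
\alpha\,Lw-\beta\,Lz\in\cS\quad\text{for all smooth CR functions }\alpha,\beta .
\end{equation}

Define
\begin{equation}\label{eq:P}
Pu=u'''-2(au)'-2au'.
\end{equation}
For ordinary differential equations this is the classical operator annihilating products of solutions of $f''=af$, usually credited to Appell \cite{Ap}. The first half of the next lemma is that fact, with its usual proof.

\begin{lemma}\label{lem:key}
If $f,g,h\in\cS$, then $P(gh)=0$ and $P(Lf)=-2\Qb f$.
\end{lemma}

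\begin{proof}
We have $(gh)''-2agh=2g'h'$ and $(g'h')'=a(gh)'$, so $P(gh)=0$.

Let $u=Lf$. Using \eqref{eq:brackets}, $f''=af$ and $La=-R'$, we compute
\begin{align*}
u'&=Lf'+Nf,\\
u''&=L(af)+2Nf'+aLf+Rf'=2au+2Nf'+(Rf'-R'f),\\
(Nf')'&=N(af)+aLf'+Raf=au'+(Na+Ra)f.
\end{align*}
Since $(Rf'-R'f)'=(Ra-R'')f$, differentiating the second line and inserting the third gives
\[
Pu=(2Na+3Ra-R'')f=-2\Qb f.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:identity}
For all $f,g,h\in\cS$,
\begin{equation}\label{eq:cubic}
\int \Qb\,fgh=0 .
\end{equation}
In particular, if $M$ is obstruction flat, then $\int f^2|Q|^2=0$ for all $f\in\cS$.
\end{proposition}

\begin{proof}
Since $\int v'=0$ for all $v$, integration by parts gives $\int v\,Pu=-\int u\,Pv$. Hence
\[
2\int\Qb\,fgh=-\int gh\,P(Lf)=\int (Lf)\,P(gh)=0 .
\]
For the last statement take $g=f$ and $h=Q$.
\end{proof}

\begin{remark}
The identity \eqref{eq:cubic}, which does not assume obstruction flatness, was suggested by the correspondence of Segre and Cartan between real analytic hypersurfaces and second order differential equations $w_{zz}=\Phi(z,w,w_z)$; see \cite{NS}, and \cite{GKLS} for its use in computing the obstruction. In that picture, up to scale factors, elements of $\cS$ are affine functions of the slope $w_z$, and $\Qb$ is the fourth derivative of $\Phi$ in the slope. One therefore expects $\Qb$ to integrate to zero against cubics.
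\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We need three classical facts. In (B) and (C), $\Omega\subset\CC^2$ is a bounded strictly pseudoconvex domain with smooth connected boundary.
\begin{itemize}
\item[(A)] A simply connected, locally spherical CR $3$-manifold admits a local CR diffeomorphism to $S^3$, its developing map \cite{BS}.
\item[(B)] A smooth CR function on $\partial\Omega$ extends to a function continuous on $\overline\Omega$ and holomorphic in $\Omega$ (Hartogs--Bochner; see \cite[Chapter IV]{Ra}).
\item[(C)] A function continuous on $\overline\Omega$ and holomorphic in $\Omega$ is a uniform limit on $\overline\Omega$ of functions holomorphic near $\overline\Omega$ (Henkin, Kerzman, Lieb; see \cite{Ke} or \cite[Chapter VII]{Ra}).
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The boundaries $M_t=\partial\Omega_t$ are the images of a smooth family of embeddings of $S^3$. Their normalized frames $L_t$ and Cartan tensors $Q_t$ depend smoothly on $t$. So the set
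\[
E=\{t\in[0,1]: Q_t\equiv0\}
\]
is closed, and it contains $0$. For $s\in E$, the developing map $F:M_s\to S^3$ of (A) is a covering, because $M_s$ is compact. It is therefore a CR diffeomorphism.

We claim that $E$ is open. Let $s\in E$, and let $V$ be the real vector field on $M_s$ which corresponds under $F$ to the generator of the rotations $x\mapsto e^{i\tau}x$ of $S^3$. Its flow consists of CR automorphisms, so $Vz$ and $Vw$ are CR functions. Evaluating \eqref{eq:normalization} on $(V,L_s)$ gives
\begin{equation}\label{eq:transverse}
(Vz)\,L_sw-(Vw)\,L_sz=\theta(V).
\end{equation}
This function is real and nowhere zero, since $V$ is transverse to the contact distribution. By (B) and (C), we can choose $\alpha,\beta$ holomorphic near $\overline{\Omega}_s$, and so close to $Vz,Vw$ on $M_s$, that
\[
f_t=\alpha\,L_tw-\beta\,L_tz
\]
satisfies $\operatorname{Re}(f_t^2)>0$ on $M_t$ for $t=s$. By compactness, $f_t$ is defined and has the same property for all $t$ near $s$. By \eqref{eq:solutions} and Proposition~\ref{prop:identity}, $\int\operatorname{Re}(f_t^2)\,|Q_t|^2=0$ for these $t$, so $Q_t\equiv0$. This proves the claim, and hence $E=[0,1]$.

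It remains to pass from the boundary to the domain, which is standard (cf.\ \cite{CJ}). Fix $s$, and use (B) to extend $F$ to $\overline{\Omega}_s$ and $G=F^{-1}$ to $\overline{\BB}$. By the maximum principle $F(\Omega_s)\subset\BB$, and the equation $G\circ F=\mathrm{id}$ extends from $M_s$ to $\Omega_s$. Thus $F$ is injective and holomorphic, and so is a biholomorphism onto an open subset of $\BB$. This subset equals $F(\overline\Omega_s)\cap\BB$, which is closed in $\BB$. Hence $F(\Omega_s)=\BB$.
\end{proof}

\section{Orders of vanishing and infinitesimal symmetries}\label{sec:further}

\subsection{Proof of Theorem \ref{thm:order}}
We first note that on the unit sphere every $q\in\cS$ is a uniform limit of functions \eqref{eq:solutions} with $\alpha,\beta$ holomorphic polynomials. Indeed, the Wronskian $\{g,h\}=gh'-g'h$ of two elements of $\cS$ is a CR function, and
\[
\{Lz,Lw\}\,q=\{Lz,q\}\,Lw-\{Lw,q\}\,Lz,\qquad \{Lz,Lw\}=(\dee z\wedge\dee w)(L,N)=-i .
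\]
So $q$ has the form \eqref{eq:solutions}. The coefficients extend holomorphically to $\BB$ by (B), and are uniformly approximated by Taylor polynomials of their dilates.

Now pull back the normalized coframe of $\psi_t(S^3)$ to $S^3$. Orders of vanishing in $t$ do not depend on the choice of a smooth family of coframes. Suppose that $Q_t=t^\ell q+O(t^{\ell+1})$ with $0\le \ell<k$. By induction on $\ell$, it suffices to show that $q=0$. Dividing the equation $3\cO_t=\bar L_t^2Q_t-a_tQ_t$ by $t^\ell$ and letting $t\to0$ shows that $q$ belongs to the space $\cS$ of the unit sphere.

For holomorphic polynomials $\alpha,\beta$, consider on $\psi_t(S^3)$ the functions
\[
f_t=iz\,L_tw-iw\,L_tz,\qquad g_t=\alpha\,L_tw-\beta\,L_tz .
\]
By \eqref{eq:solutions} and \eqref{eq:cubic}, $\int\Qb_t\,f_t^2g_t=0$ for every $t$. Dividing by $t^\ell$ and letting $t\to0$ gives $\int\bar q\,f_0^2g_0=0$. Letting $g_0\to q$, we obtain $\int f_0^2|q|^2=0$. By \eqref{eq:transverse}, applied to the rotations of the unit sphere, $f_0$ is real and nowhere zero. Hence $q=0$.\qed

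\subsection{Proof of Theorem \ref{thm:symmetry}}
On an abstract CR manifold the normalization \eqref{eq:normalization} is not available, so we repeat the computation of Lemma~\ref{lem:key} with an arbitrary contact form. In this subsection $L$, $N$ and the prime denote the covariant derivatives $\nabla_1$, $i\nabla_0$ and $\nabla_{\ob}$, and $P$ is again defined by \eqref{eq:P}. We have $\int\sigma'=0$ for $\sigma$ of charge $1$, by the divergence formula \cite[\S2]{Lee}. For $\sigma$ of charge $m$, the Ricci identities which follow from \eqref{eq:structure} and \eqref{eq:curvature} are
\[
(L\sigma)'=L\sigma'+N\sigma+mR\sigma,\qquad (N\sigma)'=N\sigma'+aL\sigma+m(La)\sigma .
\]
Put $W=R'+La$. This vanished in the normalized coframe, but now need not. Formula \eqref{eq:Q} reads
\[
-2\Qb=(La)'+2Na-Ra+\tfrac13W'.
\]

Suppose that $\sigma$ has charge $m$ and $\sigma''=a\sigma$, and let $u=L\sigma$. Since $\sigma'$ has charge $m-1$, the three lines in the proof of Lemma~\ref{lem:key} become
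\begin{align*}
u'&=L\sigma'+N\sigma+mR\sigma,\\
u''&=2au+2N\sigma'+(La)\sigma+(2m-1)R\sigma'+mW\sigma,\\
(N\sigma')'&=au'+(Na-mRa)\sigma+(m-1)(La)\sigma'.
\end{align*}
Combining them as before,
\begin{equation}\label{eq:general}
\begin{aligned}
P(L\sigma)&=\big((La)'+2Na-Ra\big)\sigma+(2m-1)W\sigma'+m(W\sigma)'\\
&=-2\Qb\sigma+(m-\tfrac13)(3W\sigma'+W'\sigma).
\end{aligned}
\end{equation}

Assume that $Q''=aQ$, and let $f$ be any function with $f''=af$. Then $P(fQ)=P(f^2)=0$, by the same argument as in Lemma~\ref{lem:key}. Set
\[
I=\int f^2|Q|^2,\qquad K=\int Wf\,(fQ'-f'Q).
\]
We integrate \eqref{eq:general} against $fQ$ with $(\sigma,m)=(f,0)$, and against $f^2$ with $(\sigma,m)=(Q,2)$. In both cases the left side integrates to zero. Integrating the term containing $W'$ by parts, we obtain
\[
0=-2I+\tfrac13K\qquad\text{and}\qquad 0=-2I+\tfrac{10}{3}K .
\]
Hence $I=0$. This is the identity \eqref{eq:CE} in the full generality of \cite[Theorem 1.7]{CE2}.

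Finally, let $V$ be a nonzero infinitesimal CR automorphism. The real function $f=\theta(V)$ determines $V$ locally and satisfies $\nabla_{\ob}\nabla_{\ob}f-iA_{\ob\ob}f=0$ \cite{CL90}, that is, $f''=af$. Since $V$ lifts to a symmetry of Cartan's absolute parallelism \cite{Car} and $M$ is connected, $V$ cannot vanish on a nonempty open set. Thus $f^2>0$ on a dense set, and $I=0$ forces $Q\equiv0$.\qed

\end{document}
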